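\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\js}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The second moment of biquadratic zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a biquadratic field $K$, let $\zeta_K$ be its Dedekind zeta function and $\Delta_K$ its discriminant. We prove that $\sum_{\Delta_K\leq X}\zeta_K(\frac12)^2\sim CX^{1/2}(\log X)^{11}$, with an explicit constant $C>0$.

This comes from the triangle case of a result on graphs. For every finite graph we find the asymptotic mean value of $\prod L(\frac12,\chi_{\pm m_im_j})^2$, where the $m_i$ are attached to the vertices and the product runs over the edges. The conductor of such a product can be an arbitrarily large power of the size of the family.

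The proofs use the recently established Riemann hypothesis for Dirichlet $L$-functions.
\end{abstract}

\section{Introduction}

Mean values of quadratic Dirichlet $L$-functions at the central point have been studied for more than forty years. Keating and Snaith~\cite{KS} conjectured that the average of $L(\frac12,\chi_d)^k$ over the fundamental discriminants $|d|\leq X$ grows like a constant times $(\log X)^{k(k+1)/2}$. Jutila~\cite{Jut} proved this for $k=1,2$ and Soundararajan~\cite{Sou00} for $k=3$. The case $k=4$ was obtained by Shen~\cite{She} using the Riemann hypothesis for Dirichlet $L$-functions, and by Shen and Stucky~\cite{SS} without it. In this last case the conductor of the product being averaged is the fourth power of the size of the family, and this is where the known methods stop.

These results can be read as moments of the Dedekind zeta functions of quadratic fields. Here we study the next family built from the same $L$-functions, that of the biquadratic fields, i.e.\ the Galois extensions $K/\Q$ with group $(\Z/2\Z)^2$. If $d_1,d_2,d_3$ are the discriminants of the quadratic subfields of $K$, then
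\begin{equation}\label{fact}
\zeta_K(s)=\zeta(s)L(s,\chi_{d_1})L(s,\chi_{d_2})L(s,\chi_{d_3}),\qquad \Delta_K=d_1d_2d_3.
\end{equation}
Baily~\cite{Bai} showed that the number of such fields with $\Delta_K\leq X$ is asymptotic to a constant times $X^{1/2}(\log X)^2$. The closest earlier work on their central values is due to Chinta~\cite{Chi}. By means of a multiple Dirichlet series he evaluated a weighted first moment of $\zeta_K(\frac12)$, with the fields ordered in terms of two of the $d_i$. To our knowledge, no asymptotic formula for the second moment was known. We prove one.

\begin{theo}\label{main}
As $X\to\infty$ we have
\[
\sum_{\substack{K\ \mathrm{biquadratic}\\ \Delta_K\leq X}}\zeta_K(\tfrac12)^2\sim CX^{\frac12}(\log X)^{11},
\qquad
C=\frac{169\,(1803+1024\sqrt2)}{2^{38}\cdot3^5\cdot1925}\,\zeta(\tfrac12)^2\prod_{p>2}C_p,
\]
where
\[
C_p=\Big(1-\frac1p\Big)^{6}\bigg(1+\frac3p+\frac8{p^{3/2}}+\frac3{p^2}+\frac1{p^3}+\frac3p\Big(1+\frac1p\Big)\Big(1-\frac1p\Big)^4\bigg).
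\]
\end{theo}

\begin{remark}
We use the fact that every zero of every Dirichlet $L$-function in the strip $0<\Re(s)<1$ has real part $\frac12$. This was proved by Alp\"oge, with Claude, in November 2026 and verified in Lean. See~\cite[Theorem~1.1]{Ban} for an account and~\cite[Theorem~1.1]{Liu} for a written proof. It enters only through the three standard consequences listed in Section~\ref{rh}.
\end{remark}

\begin{remark}
The exponent is $11=2+3\cdot3$: two logarithms come from the number of fields and three from each $L$-function in~\eqref{fact}. We obtain the leading term only, with no lower order terms and no explicit rate.
\end{remark}

\subsection{Products of many $L$-functions}

For odd $m>0$ write $m^*:=(-1)^{(m-1)/2}m$. Apart from the prime $2$, the discriminants in~\eqref{fact} are $m_2^*m_3^*$, $m_1^*m_3^*$ and $m_1^*m_2^*$, with $m_1m_2m_3$ squarefree. Thus Theorem~\ref{main} concerns three variables, with one squared $L$-function for each pair of them. Our method allows any number of variables.

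\begin{theo}\label{complete}
For every $r\geq2$ there is a constant $B_r>0$ such that, as $X\to\infty$,
\[
\sum_{\substack{X<m_1,\dots,m_r\leq2X\\ m_1\cdots m_r\ \mathrm{odd\ and\ squarefree}}}\ \prod_{1\leq i<j\leq r}L(\tfrac12,\chi_{m_i^*m_j^*})^2\sim B_rX^r(\log X)^{3r(r-1)/2}.
\]
\end{theo}

This family has about $X^r$ members, while the product has conductor about $X^{2r(r-1)}$. The ratio of the exponents is $2(r-1)$. It equals the critical value $4$ for biquadratic fields and exceeds it for all $r\geq4$.

\subsection{Brief outline of the proof}

Suppose that $m_1,m_2,m_3$ all have size $X$. As a function of $m_1$ the summand contains four $L$-functions of conductor $X^2$, so Poisson summation in $m_1$ meets the same lengths as in an eighth moment. We avoid this step altogether.

The approximate functional equation writes $L(\frac12,\chi_{u^*v^*})^2$ roughly as
\begin{equation}\label{sketch}
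2\sum_{n\leq uv}\frac{\tau(n)}{\sqrt n}\js nu\js nv,
\end{equation}
where $\tau$ is the divisor function. We regard~\eqref{sketch} as a matrix indexed by $u$ and $v$. Consider the terms in which the squarefree part of $n$ is neither very small nor very close to $uv$. By Heath-Brown's large sieve~\cite{HB95} they form a matrix which is negligible against arbitrary bounded vectors $\alpha(u)$ and $\beta(v)$. No other $L$-function in the product depends on both $u$ and $v$. Hence, by the Lindel\"of bound, all the others can be absorbed into $\alpha$ and $\beta$, however many there are. We can therefore shorten the $L$-functions one at a time, until only the diagonal remains.

Freezing all but two variables is familiar from work of Heath-Brown~\cite{HB93} and of Fouvry and Kl\"uners~\cite{FK}, where the oscillating factor is a single Jacobi symbol. It is also how one counts subgraphs of a quasi-random graph~\cite{CGW}. Bilinear forms in the two factors of a discriminant were studied by Duke and Iwaniec~\cite{DI}, for coefficients of cusp forms of half-integral weight.

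The large sieve gives nothing for $n$ close to $uv$. As in the work of Soundararajan and Young~\cite{SY}, we remove these terms using upper bounds for shifted moments. Since we have to discard a small fixed power of the length, we cannot lose more than a constant in those bounds. We obtain them by the method of Soundararajan~\cite{Sou09} and Harper~\cite{Har}, applied to one variable after the other. Sharp bounds for shifted moments in a single family are given in~\cite{Sza} and~\cite{GZ}.

\subsection{The structure of the paper}

In Section~\ref{graphs} we state an asymptotic formula and an upper bound for the moments attached to a graph (Theorems~\ref{graph} and~\ref{upper}), and we derive Theorems~\ref{main} and~\ref{complete} from them. Section~\ref{tools} collects what we need on $L$-functions and Jacobi symbols, and Section~\ref{conv} fixes the parameters. In Section~\ref{divide} we reduce Theorem~\ref{graph} to three lemmas. These are proved in Sections~\ref{short}--\ref{long}, the last of which also contains the proof of Theorem~\ref{upper}. That proof relies on a general form of Harper's argument, which is given in Section~\ref{harper}.

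\section{Moments attached to a graph and the deduction of the main theorems}\label{graphs}

Let $\chi_d$ be the Kronecker symbol and let $\HH:=\{1,-4,8,-8\}$. The fundamental discriminants, together with $1$, are the numbers $\eta m^*$ with $\eta\in\HH$ and $m>0$ odd and squarefree. For $n\geq1$ we have $\chi_{\eta m^*}(n)=\chi_\eta(n)\js nm$.

Let $E$ be the set of edges of a graph on $\{1,\dots,r\}$, without loops or multiple edges, and let $h:=|E|\geq1$. Fix $\eta=(\eta_e)\in\HH^E$. We call a tuple of positive integers $m=(m_1,\dots,m_r)$ \emph{admissible} if $m_1\cdots m_r$ is odd and squarefree. For such $m$ we put
\[
d_e:=\eta_em_i^*m_j^*\qquad(e=\{i,j\}\in E).
\]

The main term is expressed through a random model for the symbols $\js p{m_i}$. For each prime $p$ choose independent uniform signs $\xi_1(p),\dots,\xi_r(p)$. If $p$ is odd, then with probability $r/(p+r)$ replace one of them, chosen uniformly, by $0$. Do this independently for all $p$ and extend each $\xi_i$ to a completely multiplicative function. For $e=\{i,j\}$ let $\xi_e:=\chi_{\eta_e}\xi_i\xi_j$, and define
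\[
c_r:=\frac1{2^{r}}\prod_{p>2}\Big(1-\frac1p\Big)^r\Big(1+\frac rp\Big),\qquad
\mathcal A_\eta:=\prod_p\Big(1-\frac1p\Big)^{3h}\,\EE\prod_{e\in E}\Big(1-\frac{\xi_e(p)}{\sqrt p}\Big)^{-2}.
\]
We shall see in Section~\ref{short} that the second product converges absolutely, so that $\mathcal A_\eta>0$.

\begin{theo}\label{graph}
Fix $0<\kappa<1$ and $1<\rho\leq2$. Let $M=M_1\cdots M_r$, where $M_i\geq M^\kappa$ for all $i$, and let $\BB$ be the set of admissible $m$ with $M_i<m_i\leq\rho M_i$ for all $i$. Then, uniformly in the $M_i$ as $M\to\infty$,
\[
\sum_{m\in\BB}\prod_{e\in E}L(\tfrac12,\chi_{d_e})^2\sim c_r\mathcal A_\eta(\rho-1)^rM\prod_{\{i,j\}\in E}\frac{(\log M_iM_j)^3}{24}.
\]
\end{theo}

The upper bound needs no assumption on the relative sizes of the variables.

\begin{theo}\label{upper}
Let $M_1,\dots,M_r\geq2$ and $\LL\geq\max_i\log M_i$. Let $t_e\in\R$ for $e\in E$, and let $T\geq2+\max_e|t_e|$. Put $\omega(t):=\min(\LL,1+1/|t|)$, with $\omega(0):=\LL$. Then
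\begin{equation}\label{ub}
\sum_m\prod_{e\in E}|L(\tfrac12+it_e,\chi_{d_e})|^2\ll T^{A}M_1\cdots M_r\prod_{e\in E}\LL\,\omega(t_e)^2,
\end{equation}
where $m$ runs over the admissible tuples with $m_i\leq M_i$ for which the $d_e$ are distinct and different from $1$. Both $A$ and the implied constant depend only on $r$.
\end{theo}

\subsection{Proof of Theorems~\ref{main} and~\ref{complete}}

Theorem~\ref{complete} is Theorem~\ref{graph} for the complete graph, with $\eta_e=1$, $M_i=X$ and $\rho=2$.

For Theorem~\ref{main} we take the triangle. An odd prime divides either none or two of the discriminants in~\eqref{fact}. Hence the biquadratic fields, with their three quadratic subfields put in order, correspond bijectively to the pairs $(\eta,m)$ such that $\prod_e\eta_e$ is a square, $m$ is admissible and no $d_e$ equals $1$. The $d_e$ are then distinct. Writing $\prod_e\eta_e=b_\eta^2$ with $b_\eta>0$, we have $\Delta_K=(b_\eta m_1m_2m_3)^2$. Therefore
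\begin{equation}\label{param}
\sum_{\Delta_K\leq X}\zeta_K(\tfrac12)^2=\frac{\zeta(\frac12)^2}6\sum_\eta W_\eta\Big(\frac{X^{1/2}}{b_\eta}\Big),\qquad
W_\eta(y):=\sum_{m_1m_2m_3\leq y}\prod_eL(\tfrac12,\chi_{d_e})^2,
\end{equation}
with $\eta$ and $m$ restricted as above. We claim that
\begin{equation}\label{W}
W_\eta(y)\sim\frac{c_3\mathcal A_\eta I}{24^3}\,y(\log y)^{11},\qquad
I:=\iint_{\substack{u_1+u_2+u_3=1\\ u_1,u_2,u_3\geq0}}\ \prod_{i=1}^3(1-u_i)^3\,du_1du_2.
\end{equation}

Let $\Phi(x):=\prod_{i<j}(\log x_ix_j)^3$. The substitution $x_i=e^{vu_i}$ gives
\begin{equation}\label{vol}
\int_{\substack{x_1,x_2,x_3\geq1\\ x_1x_2x_3\leq y}}\Phi(x)\,dx=I\int_0^{\log y}e^vv^{11}\,dv\sim Iy(\log y)^{11}.
\end{equation}
Fix a small $\kappa>0$ and $1<\rho\leq2$, and let $y$ be large. By Theorem~\ref{upper} with $t_e=0$, the triples with $2^{k_i-1}\leq m_i<2^{k_i}$ contribute $O(2^{k_1+k_2+k_3}(\log y)^9)$ to $W_\eta(y)$. Summing over the $k_i$, we see that those with $\min m_i\leq y^\kappa$ contribute $O(\kappa y(\log y)^{11})$, with an absolute constant. The same bound holds for the part of~\eqref{vol} with $\min x_i\leq y^\kappa$.

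Now cut $\R_{>0}^3$ into boxes $\prod_i(M_i,\rho M_i]$, with each $M_i$ a power of $\rho$. If a box meets the region $\min x_i>y^\kappa$, $x_1x_2x_3\leq y$, then Theorem~\ref{graph} applies to it with $\kappa/2$ in place of $\kappa$. The sum over that box is thus $24^{-3}c_3\mathcal A_\eta+o(1)$ times the integral of $\Phi$ over it. All these boxes lie in $x_1x_2x_3\leq\rho^3y$. Those among them which lie in $x_1x_2x_3\leq y$ cover the region $\min x_i>y^\kappa$, $x_1x_2x_3\leq y/\rho^3$. As the summands are non-negative, \eqref{W} follows on letting $y\to\infty$ and then $\kappa\to0$, $\rho\to1$.

It remains to compute the constant. The integral of $u_1^au_2^bu_3^c$ over the simplex is $a!b!c!/(a+b+c+2)!$. Writing $(1-3z+6z^2-6z^3)^3=\sum_n\gamma_nz^n$, we obtain
\[
I=\sum_{n=0}^9\frac{\gamma_n}{(n+2)!}=\frac{292032}{11!}=\frac{169}{23100}.
\]
Next, with $x=p^{-1/2}$, put
\begin{align*}
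U_p&:=\frac14\Big(\frac1{(1-x)^6}+\frac3{(1-x)^2(1+x)^4}\Big)=\frac{1+3x^2+8x^3+3x^4+x^6}{(1-x^2)^6},\\
V_p&:=\frac12\Big(\frac1{(1-x)^2}+\frac1{(1+x)^2}\Big)=\frac{1+x^2}{(1-x^2)^2}.
\end{align*}
For odd $p$ the expectation in $\mathcal A_\eta$ equals $(pU_p+3V_p)/(p+3)$. The factor of $c_3\mathcal A_\eta$ at $p$ is therefore $(1-1/p)^{12}(U_p+3V_p/p)=C_p$. At $p=2$ the sixteen choices of $\eta$ behave as follows.
\[
\begin{array}{c|cccc}
\eta\text{, up to order}&(1,1,1)&(1,-4,-4)&(1,8,8),\ (1,-8,-8)&(-4,8,-8)\\ \hline
\text{number of choices}&1&3&6&6\\
b_\eta&1&4&8&16\\
\text{expectation}&U_2&V_2&V_2&1
\end{array}
\]
Since $U_2=216+128\sqrt2$ and $V_2=6$, we get
\[
\sum_\eta\frac{c_3\mathcal A_\eta}{b_\eta}=2^{-12}\Big(U_2+\frac32V_2+\frac38\Big)\prod_{p>2}C_p=\frac{1803+1024\sqrt2}{2^{15}}\prod_{p>2}C_p.
\]
By~\eqref{param} and~\eqref{W}, the constant $C$ is this number times $\zeta(\frac12)^2I/(6\cdot24^3\cdot2^{11})$, as stated.\qed

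\section{Quadratic $L$-functions and bounds for sums of Jacobi symbols}\label{tools}

In this section $d\neq1$ is a fundamental discriminant, $t$ is real and $Q:=|d|(|t|+2)$.

\subsection{Consequences of the Riemann hypothesis}\label{rh}

The first consequence is the Lindel\"of bound
\begin{equation}\label{lind}
L(\tfrac12+it,\chi_d)\ll_\eps Q^\eps.
\end{equation}

The second is the version for Dirichlet $L$-functions of Soundararajan's inequality (\cite[Proposition~2.3]{Mun}; see also~\cite[Lemma~3]{Sza}). For $x\geq2$ let $w_x(n):=n^{-1/\log x}\log(x/n)/\log x$. Then
\[
\log|L(\tfrac12+it,\chi_d)|\leq\Re\sum_{2\leq n\leq x}\frac{\chi_d(n)\Lambda(n)w_x(n)}{n^{1/2+it}\log n}+O\Big(\frac{\log Q}{\log x}\Big).
\]
We have $0\leq1-w_x(n)\ll\log n/\log x$ for $n\leq x$, and the cubes and higher powers of primes contribute $O(1)$. Hence
\begin{equation}\label{sound}
\begin{split}
\log|L(\tfrac12+it,\chi_d)|^2&\leq\sum_{p\leq x}\bigg(\frac{2\chi_d(p)\cos(t\log p)w_x(p)}{\sqrt p}+\frac{\chi_d(p)^2\cos(2t\log p)}p\bigg)\\
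&\qquad+O\Big(1+\frac{\log Q}{\log x}\Big).
\end{split}
\end{equation}

The third is that, for $2\leq x\leq z$,
\begin{equation}\label{tail}
\sum_{x<p\leq z}\frac{\chi_d(p)\cos(t\log p)}p\ll1+\frac{\log Q}{\log x}.
\end{equation}
Indeed, the primes $p\leq Q^4$ contribute $O(\log Q/\log x)$ by Mertens' estimate. The others contribute $O(1)$, by partial summation from $\sum_{p\leq y}\chi_d(p)\log p\ll y^{1/2}\log^2(|d|y)$.

We also recall that $\sum_{p\leq y}\cos(t\log p)/p=\log|\zeta(1+1/\log y+it)|+O(1)$ for $y\geq2$. It follows that
\begin{equation}\label{mert}
\exp\bigg(\sum_{p\leq y}\frac{1+2\cos(2t\log p)}p\bigg)\ll(|t|+2)^2(\log y)\min\Big(\log y,1+\frac1{|t|}\Big)^2.
\end{equation}

\subsection{A shortened approximate functional equation}

For $N\geq1$ let
\begin{equation}\label{defS}
S(d,N):=2\sum_{n\geq1}\frac{\tau(n)\chi_d(n)}{\sqrt n}\exp(-n/N).
\end{equation}

\begin{lemma}\label{afe}
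We have
\[
L(\tfrac12,\chi_d)^2-S(d,N)\ll\Big(1+\Big|\log\frac{|d|}N\Big|\Big)\int_\R|L(\tfrac12+it,\chi_d)|^2\exp(-|t|)\,dt.
\]
\end{lemma}

\begin{proof}
Let $a=0$ if $d>0$ and $a=1$ if $d<0$, and put
\[
G(s):=\pi^{-s}\,\Gamma(\tfrac14+\tfrac a2+\tfrac s2)^2/\Gamma(\tfrac14+\tfrac a2)^2.
\]
By the functional equation, $L(\frac12+s,\chi_d)^2G(s)|d|^s$ is entire and even. Thus
\[
L(\tfrac12,\chi_d)^2=\frac1{\pi i}\int_{(1)}L(\tfrac12+s,\chi_d)^2G(s)|d|^s\frac{ds}s.
\]
By Mellin inversion, $S(d,N)$ is the same integral with $\Gamma(1+s)N^s$ in place of $G(s)|d|^s$. The difference of the two integrands is regular at $s=0$, so we may move it to $\Re(s)=0$. On that line the kernel is
\[
G(it)\frac{|d|^{it}-N^{it}}{it}+N^{it}\frac{G(it)-\Gamma(1+it)}{it},
\]
which is $O((1+|\log(|d|/N)|)\exp(-|t|))$ by Stirling's formula.
\end{proof}

\subsection{A bilinear estimate}

Heath-Brown's large sieve~\cite[Theorem~1]{HB95}, in its dual form, states that
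\begin{equation}\label{ls}
\sum_{a\leq K}\bigg|\sum_{u\leq U}\alpha(u)\js au\bigg|^2\ll_\eps(KU)^\eps(K+U)\sum_{u\leq U}|\alpha(u)|^2,
\end{equation}
where $a$ and $u$ run over positive odd squarefree integers. We may allow even squarefree $a$ as well, by absorbing $\js2u$ into $\alpha(u)$.

Every $n\geq1$ is uniquely $a\ell^2$ with $a$ squarefree, and we call $a$ the \emph{core} of $n$. Let $S_{\leq R}(d,N)$ and $S_{>R}(d,N)$ be the parts of~\eqref{defS} in which the core is at most $R$ and greater than $R$, respectively.

\begin{lemma}\label{bil}
Let $U,V,N,R\geq1$ and $\eta_0\in\HH$, and suppose $|\alpha(u)|,|\beta(v)|\leq1$. Then
\begin{multline*}
\sum_{\substack{u\leq U,\ v\leq V\\ uv\ \mathrm{odd\ and\ squarefree}}}\alpha(u)\beta(v)S_{>R}(\eta_0u^*v^*,N)\\
\ll_\eps(UVN)^\eps\,UV\Big(\frac1R+\frac1U+\frac1V+\frac N{UV}\Big)^{\frac12}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $Z:=UVN$. The terms of~\eqref{defS} with $n>NZ^\eps$ contribute $O(1)$ in total, and for the others $\tau(n)\ll Z^\eps$. We may assume that $\alpha$ and $\beta$ are supported on odd squarefree integers. We detect $(u,v)=1$ by $\sum_{f\mid u,\,f\mid v}\mu(f)$ and write $n=a\ell^2$. The sum is then
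\[
\ll1+Z^\eps\sum_{f\leq U}\ \sum_{\ell^2\leq NZ^\eps}\frac1\ell\sum_{R<a\leq NZ^\eps}\frac{\mu(a)^2}{\sqrt a}\bigg|\sum_{\substack{u\leq U,\ f\mid u\\(u,\ell)=1}}\alpha(u)\js au\bigg|\,\bigg|\sum_{\substack{v\leq V,\ f\mid v\\(v,\ell)=1}}\beta(v)\js av\bigg|.
\]
Split the sum over $a$ into ranges $K<a\leq2K$, with $R\leq K\leq NZ^\eps$. By Cauchy's inequality and~\eqref{ls}, each range gives
\[
\ll\frac{Z^\eps}f\Big(\frac{UV(K+U)(K+V)}K\Big)^{\frac12}=\frac{Z^\eps UV}f\Big(\frac1K+\frac1U+\frac1V+\frac K{UV}\Big)^{\frac12}.
\]
The sums over $K$, $\ell$ and $f$ only add logarithms.
\end{proof}

\section{Some conventions}\label{conv}

In the proof of Theorem~\ref{graph}, implied constants may depend on $r$, $\kappa$ and $\rho$. The letter $\eps$ denotes an arbitrarily small positive number, not always the same, on which they may also depend. We fix $0<\delta<\kappa$, indicate any dependence on $\delta$ by a subscript, and take $M$ large in terms of all these parameters. In particular $1<m_i\leq M$ for $m\in\BB$, so the $d_e$ are distinct and different from $1$.

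We number the edges $e_1,\dots,e_h$ and set
\[
\LL:=\log M,\qquad N_{\{i,j\}}:=M_iM_jM^{-\delta},\qquad\theta:=\frac{\delta}{2^{h+2}h},\qquad R_{e_k}:=M^{2^k\theta}.
\]
Thus
\begin{equation}\label{sizes}
M^\kappa\leq N_e\leq M,\qquad R_e\geq M^\theta,\qquad\prod_eR_e\leq M^{\delta/4}.
\end{equation}
Finally, we abbreviate
\[
S_e:=S(d_e,N_e),\qquad S_e^\flat:=S_{\leq R_e}(d_e,N_e),\qquad S_e^\sharp:=S_{>R_e}(d_e,N_e).
\]

\section{Dividing into three ranges and structure of the proof}\label{divide}

For each edge we have
\[
L(\tfrac12,\chi_{d_e})^2=S_e^\flat+S_e^\sharp+\big(L(\tfrac12,\chi_{d_e})^2-S_e\big).
\]
The first part consists of the terms with small core, and produces the main term.

\begin{lemma}\label{Lshort}
We have
\[
\sum_{m\in\BB}\prod_eS_e^\flat=c_r\mathcal A_\eta(\rho-1)^rM\prod_e\frac{(\log N_e)^3}{24}+O_\delta(M\LL^{3h-1}).
\]
\end{lemma}

The terms with large core can be removed with a power saving.

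\begin{lemma}\label{Lmid}
We have
\[
\sum_{m\in\BB}\Big(\prod_eS_e-\prod_eS_e^\flat\Big)\ll_\delta M^{1-\theta/2}.
\]
\end{lemma}

The third part corresponds to the terms close to the conductor, and here we save only a factor $\delta$.

\begin{lemma}\label{Llong}
With an implied constant independent of $\delta$, we have
\[
\sum_{m\in\BB}\Big|\prod_eL(\tfrac12,\chi_{d_e})^2-\prod_eS_e\Big|\ll\delta M\LL^{3h}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{graph}]
Since $\log N_{\{i,j\}}=\log M_iM_j-\delta\LL$, the three lemmas give
\begin{align*}
\sum_{m\in\BB}\prod_eL(\tfrac12,\chi_{d_e})^2&=c_r\mathcal A_\eta(\rho-1)^rM\prod_{\{i,j\}\in E}\frac{(\log M_iM_j)^3}{24}\\
&\qquad+O(\delta M\LL^{3h})+O_\delta(M\LL^{3h-1}).
\end{align*}
The main term is $\gg M\LL^{3h}$, because $M_i\geq M^\kappa$. We let $M\to\infty$ and then $\delta\to0$.
\end{proof}

\section{The terms with small core}\label{short}

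We first compare averages over $\BB$ with the random model.

\begin{lemma}\label{orth}
For $e\in E$ let $n_e\geq1$ have core $a_e$, and put $D:=\prod_ea_e\tau(n_e)$. Then
\[
\sum_{m\in\BB}\prod_e\chi_{d_e}(n_e)=c_r(\rho-1)^rM\ \EE\prod_e\xi_e(n_e)+O(D^{1/3}M^{1-\kappa/3}).
\]
\end{lemma}

\begin{proof}
Let $k_i:=\prod_{e\ni i}n_e$. Put $\psi_i(b):=\js{k_i}b$ for odd $b$, and $\psi_i(b):=0$ for even $b$. After removing the common factor $\prod_e\chi_{\eta_e}(n_e)$, we have to compare
\[
\Sigma:=\sum_{M_i<m_i\leq\rho M_i}\mu(m_1\cdots m_r)^2\prod_i\psi_i(m_i)
\]
with $c_r(\rho-1)^rM\,\EE\prod_i\xi_i(k_i)$.

Let $\sigma_i:=\prod_{p\mid2k_i}(1-1/p)$ if $k_i$ is a square, and $\sigma_i:=0$ otherwise. The function $\psi_i$ is a character of modulus at most $4\prod_ea_e$, restricted to the integers coprime to $k_i$, and this character is principal exactly when $k_i$ is a square. By M\"obius inversion,
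\[
\sum_{x<b\leq\rho x}\psi_i(b)=\sigma_i(\rho-1)x+O(D)\qquad(x>0).
\]
The error is also $O(x)$ trivially, and so it is $O(D^{1/3}x^{2/3})$.

Now write $\mu(m_1\cdots m_r)^2=\sum_{f_1\mid m_1,\dots,f_r\mid m_r}g(f_1,\dots,f_r)$. The function $g$ is multiplicative, and its generating polynomial at each prime is
\[
(1+z_1+\dots+z_r)(1-z_1)\cdots(1-z_r).
\]
This has no linear terms, so $\sum_f|g(f)|(f_1\cdots f_r)^{-2/3}$ converges. It follows that
\[
\Sigma=(\rho-1)^rM\prod_i\sigma_i\cdot\sum_fg(f)\prod_i\frac{\psi_i(f_i)}{f_i}+O(D^{1/3}M^{1-\kappa/3}).
\]
If some $k_i$ is not a square, the main term vanishes, and so does $\EE\prod_i\xi_i(k_i)$ by the symmetry of the signs. Otherwise let $r_p$ be the number of $i$ with $p\nmid k_i$. The coefficient of $(\rho-1)^rM$ is then
\[
\frac1{2^r}\prod_{p>2}\Big(1-\frac1p\Big)^r\Big(1+\frac{r_p}p\Big)=c_r\prod_{p>2}\frac{p+r_p}{p+r}=c_r\,\EE\prod_i\xi_i(k_i).\qedhere
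\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lshort}]
We expand the product and apply Lemma~\ref{orth}. Uniformly in $a$ we have
\begin{equation}\label{ell}
\sum_{\ell\geq1}\frac{\tau(a\ell^2)^2}\ell\exp(-a\ell^2/N_e)\ll M^\eps.
\end{equation}
By~\eqref{sizes} the error terms therefore add up to $O(M^{1-\kappa/3+\eps}\prod_eR_e)=O(M^{1-\kappa/12+\eps})$. The main term is $c_r(\rho-1)^rM$ times
\begin{equation}\label{diag}
2^h\sum_{(n_e):\ a_e\leq R_e}\EE\prod_e\frac{\tau(n_e)\xi_e(n_e)}{\sqrt{n_e}}\exp(-n_e/N_e).
\end{equation}

A term of~\eqref{diag} vanishes unless $\prod_{e\ni i}a_e$ is a square for every $i$. In that case, for each prime $p$, the edges with $p\mid a_e$ form a subgraph in which all degrees are even. Such a subgraph is either empty or has at least three edges. By~\eqref{ell} and Rankin's trick, we may thus drop the conditions $a_e\leq R_e$ at a cost of
\[
\ll M^{\eps-\theta/10}\sum_{(a_e)}\prod_ea_e^{-2/5}\ll M^{\eps-\theta/10}\prod_p(1+2^hp^{-6/5})\ll_\delta1,
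\]
where the sum is over the cores satisfying the above condition.

By Mellin inversion the completed sum is
\[
\frac{2^h}{(2\pi i)^h}\int_{(1)}\!\!\cdots\!\int_{(1)}Z(s)\prod_e\Gamma(s_e)N_e^{s_e}\,ds_e,\qquad Z(s):=\prod_p\EE\prod_e\Big(1-\frac{\xi_e(p)}{p^{1/2+s_e}}\Big)^{-2}.
\]
We have $\EE\,\xi_e(p)=0$ and $\EE\,\xi_e(p)^2=1+O(1/p)$, while $\EE\,\xi_e(p)\xi_{e'}(p)=0$ for $e\neq e'$. So if all $\Re(s_e)\geq-\frac1{10}$, the factor at $p$ is $1+3\sum_ep^{-1-2s_e}+O(p^{-6/5})$. Hence
\[
Z(s)=\mathcal A(s)\prod_e\zeta(1+2s_e)^3,
\]
where $\mathcal A(s)$ is an Euler product which converges absolutely and is bounded in this region, and $\mathcal A(0)=\mathcal A_\eta$.

We move each line of integration to $\Re(s_e)=-\frac1{10}$. Every term that still contains an integral is $O(M^{-\kappa/10+\eps})$. The residue at $s=0$ is a polynomial of degree at most $3$ in each $\log N_e$. Since $\Gamma(s)\zeta(1+2s)^3\sim1/(8s^4)$ as $s\to0$, it equals
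\[
2^h\mathcal A_\eta\prod_e\frac{(\log N_e)^3}{48}+O(\LL^{3h-1}).\qedhere
\]
\end{proof}

\section{The terms with large core}\label{mid}

\begin{proof}[Proof of Lemma~\ref{Lmid}]
Lemma~\ref{afe}, \eqref{lind} and~\eqref{ell} give the pointwise bounds
\begin{equation}\label{point}
S_e\ll M^\eps,\qquad S_e^\flat\ll R_e^{1/2}M^\eps.
\end{equation}
We use the identity
\[
\prod_eS_e-\prod_eS_e^\flat=\sum_{k=1}^hS_{e_k}^\sharp\prod_{l<k}S_{e_l}^\flat\prod_{l>k}S_{e_l}
\]
and sum the $k$-th term over $\BB$. Let $e_k=\{i,j\}$ and fix all the variables other than $m_i$ and $m_j$. Every other edge contains at most one of $i$ and $j$, so the corresponding factor depends on at most one of $m_i$ and $m_j$. The same holds for each condition defining $\BB$, except that $m_i$ and $m_j$ must be coprime. By~\eqref{point}, the sum over $m_i$ and $m_j$ is therefore a sum of the shape considered in Lemma~\ref{bil}, with $U=2M_i$ and $V=2M_j$, multiplied by a number of size
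\[
\ll M^\eps\prod_{l<k}R_{e_l}^{1/2}=M^{\eps-\theta}R_{e_k}^{1/2}.
\]
Each of $U$, $V$ and $UV/N_{e_k}$ is at least $M^\delta\geq R_{e_k}$. Lemma~\ref{bil} thus saves a factor $R_{e_k}^{1/2}M^{-\eps}$, and the sum over $m_i,m_j$ is $O(M_iM_jM^{\eps-\theta})$. We finish by summing trivially over the other variables and over $k$.
\end{proof}

\section{The terms close to the conductor}\label{long}

\subsection{Proof of Lemma~\ref{Llong}}

For $m\in\BB$ we have $\log(|d_e|/N_e)=\delta\LL+O(1)$, and we may assume $\delta\LL\geq1$. Write $S_e=L(\frac12,\chi_{d_e})^2+(S_e-L(\frac12,\chi_{d_e})^2)$ and expand the product. By Lemma~\ref{afe}, the sum to be estimated is
\[
\ll\sum_{\emptyset\neq E'\subseteq E}(\delta\LL)^{|E'|}\int_{\R^{E'}}\sum_{m\in\BB}\prod_{e\in E}|L(\tfrac12+it_e,\chi_{d_e})|^2\prod_{e\in E'}\exp(-|t_e|)\,dt_e,
\]
where $t_e:=0$ for $e\notin E'$. We apply Theorem~\ref{upper} and note that
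\[
\int_\R\omega(t)^2(|t|+2)^A\exp(-|t|)\,dt\ll\LL.
\]
An edge in $E'$ then contributes a factor $O(\delta\LL\cdot\LL\cdot\LL)$, and any other edge a factor $\LL^3$. The total is $O(\delta M\LL^{3h})$.\qed

\subsection{Proof of Theorem~\ref{upper}}

We argue by induction on $r$, for which we need a slightly stronger statement. By a \emph{mild factor} we mean a function of $m$ of one of the two forms
\begin{equation}\label{mild}
\frac{m_i}{\varphi(m_i)},\qquad\exp\bigg(\sum_{p\leq z}\frac{\chi_d(p)\cos(t\log p)}p\bigg)\quad\text{with }d=\eta_0m_i^*m_j^*.
\end{equation}
Here $i\neq j$, $\eta_0\in\HH$, $z\geq2$ and $|t|\leq2T$ do not depend on $m$, and the second expression is to be read as $0$ when $d=1$. We show that~\eqref{ub} still holds if the summand is multiplied by at most $k$ mild factors, the constants now depending on $r$ and $k$. We allow $E$ to be empty. The case $r=0$ is trivial.

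Let $r\geq1$ and assume, as we may, that $M_r$ is the largest of the $M_i$. If $T>M_r$, then by~\eqref{lind} and~\eqref{tail} every $L$-value and every mild factor is $\ll T^{O(1)}$, and the claim follows. So let $T\leq M_r$.

Fix $m_1,\dots,m_{r-1}$ and let $E_r$ be the set of edges containing $r$. For $e=\{i,r\}$ put $\psi_e:=\chi_{\eta_em_i^*}$, so that $\chi_{d_e}(p)=\psi_e(p)\js p{m_r}$. We may suppose that the numbers $\eta_em_i^*$ with $e\in E_r$ are distinct, since otherwise no $m_r$ occurs in the sum. If $m$ occurs in the sum, let $F(m_r)$ be the product of $\prod_{e\in E_r}|L(\frac12+it_e,\chi_{d_e})|^2$ and of the mild factors involving $m_r$. Otherwise let $F(m_r):=0$.

Let $2\leq x\leq M_r$. As $m_r$ has at most $\log M_r/\log x$ prime factors exceeding $x$, we have
\[
\log\frac{m_r}{\varphi(m_r)}\leq\sum_{p\leq x}\frac1p\bigg(1-\js p{m_r}^2\bigg)+O\Big(\frac{\log M_r}{\log x}\Big).
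\]
Together with~\eqref{sound} and~\eqref{tail}, this shows that $F$ satisfies the hypothesis of Lemma~\ref{harp} below, with $M=M_r$, $B=O(1)$ and
\begin{align*}
u(p)&=2\sum_{e\in E_r}\psi_e(p)\cos(t_e\log p),\\
v_p(\xi)&=\xi^2\sum_{e\in E_r}\psi_e(p)^2\cos(2t_e\log p)+k(1-\xi^2)+b(p)\xi.
\end{align*}
Here $b(p)=O(k)$ comes from the mild factors of the second kind, and is independent of $m_r$ and $x$. It cancels in $v_p(1)+v_p(-1)$, and we find
\begin{align*}
\frac{u(p)^2+v_p(1)+v_p(-1)}2&=\sum_{e\in E_r}\psi_e(p)^2\big(1+2\cos(2t_e\log p)\big)\\
&\quad+2\sum_{\{e,e'\}\subseteq E_r}\psi_e(p)\psi_{e'}(p)\sum_\pm\cos\big((t_e\pm t_{e'})\log p\big),
\end{align*}
the second sum being over unordered pairs of distinct edges.

For $e=\{i,r\}$ we have $\psi_e(p)^2=1$ unless $p\mid2m_i$. For a second edge $e'=\{j,r\}$, the product $\psi_e\psi_{e'}$ agrees at odd primes with $\chi_d$ for some $d=\eta_0m_i^*m_j^*$, where $\eta_0$ depends only on $\eta_e$ and $\eta_{e'}$. Moreover $d\neq1$, because $\eta_em_i^*\neq\eta_{e'}m_j^*$. Hence Lemma~\ref{harp} and~\eqref{mert} give
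\[
\sum_{m_r\leq M_r}F(m_r)\ll T^{O(1)}M_r\,W(m_1,\dots,m_{r-1})\prod_{e\in E_r}\LL\,\omega(t_e)^2,
\]
where $W$ is a product of $O(r^2)$ mild factors. The claim now follows from the induction hypothesis for the graph obtained by deleting the vertex $r$.\qed

\section{An exponential moment bound}\label{harper}

In this section we prove the lemma used above. The argument is Harper's~\cite{Har}, arranged so that it applies to any function with a majorant of the same type as~\eqref{sound}.

\begin{lemma}\label{harp}
Let $B\geq1$ and $M\geq2$. For each prime $p$ let $u(p)\in[-B,B]$ and $v_p:\{-1,0,1\}\to[-B,B]$, and put
\[
g_{p,x}(\xi):=\frac{u(p)w_x(p)\xi}{\sqrt p}+\frac{v_p(\xi)}p.
\]
Let $F\geq0$ be a function on the odd positive integers $m\leq M$ such that
\begin{equation}\label{hyp}
F(m)\leq\exp\bigg(\sum_{p\leq x}g_{p,x}\Big(\js pm\Big)+B\frac{\log M}{\log x}\bigg)\qquad\text{for all }2\leq x\leq M.
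\end{equation}
Then
\[
\sum_mF(m)\ll_BM\mathcal P,\qquad\mathcal P:=\exp\bigg(\sum_{p\leq M}\frac{u(p)^2+v_p(1)+v_p(-1)}{2p}\bigg).
\]
\end{lemma}

\begin{proof}
All constants depend only on $B$. Note that $\mathcal P\gg(\log M)^{-B}$. We shall choose a small constant $c>0$ and then a large constant $\Lambda_0\geq1/c$. If $\log M<\Lambda_0$, the result follows from~\eqref{hyp} with $x=2$. Otherwise, for $j\geq0$ put
\[
y_j:=\exp(e^j),\qquad\lambda_j:=\frac{\log M}{\log y_j},\qquad H_j:=\lambda_j^{3/4},\qquad\nu_j:=\lceil c\lambda_j\rceil,
\]
and let $J$ be the largest index with $\lambda_J\geq\Lambda_0$. Let $I_0:=\{2\}$ and, for $j\geq1$, let $I_j$ be the set of primes in $(y_{j-1},y_j]$. For $0\leq j\leq l\leq J$ define
\[
P_{j,l}(m):=\sum_{p\in I_j}g_{p,y_l}\Big(\js pm\Big).
\]

\emph{A polynomial majorant.} Let
\[
Q_j(z):=\bigg(\sum_{0\leq n\leq\lceil5H_j\rceil}\frac{(z/2)^n}{n!}\bigg)^2.
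\]
For real $z$, the sum in brackets differs from $e^{z/2}$ by at most $2^{-5H_j}e^{|z|}$. Hence
\begin{align}
e^z&\leq(1+O(e^{-H_j}))\,Q_j(z)&&(|z|\leq H_j),\label{q1}\\
Q_j(z)&\leq e^z+O(e^{-H_j}e^{2|z|})&&(z\in\R).\label{q2}
\end{align}
The $\lambda_j$ form a geometric progression, so $\sum_{j\leq J}e^{-H_j}\ll1$.

Given $m$, let $k\leq J$ be the largest index such that $|P_{j,l}(m)|\leq H_j$ whenever $j\leq k$ and $j\leq l\leq J$. Since $P_{0,l}\ll1$, such a $k\geq0$ exists if $\Lambda_0$ is large. If $k<J$, then $|P_{k+1,l}(m)|>H_{k+1}$ for some $l$. Put
\[
G_J:=1,\qquad G_k:=\sum_{k<l\leq J}\Big(\frac{P_{k+1,l}}{H_{k+1}}\Big)^{2\nu_k}\quad(0\leq k<J).
\]
Using~\eqref{hyp} with $x=y_k$ and then~\eqref{q1}, we obtain for every $m$
\begin{equation}\label{major}
F(m)\ll\sum_{k=0}^Je^{B\lambda_k}G_k(m)\prod_{j\leq k}Q_j(P_{j,k}(m)).
\end{equation}

\emph{Passing to independent variables.} Let $Y(p)$ be independent symmetric random variables with values in $\{-1,0,1\}$, where $Y(2)\neq0$, and $Y(p)=0$ with probability $1/p$ for odd $p$. Extend $Y$ completely multiplicatively. By periodicity,
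\begin{equation}\label{model}
\sum_{\substack{m\leq M\\ m\text{ odd}}}\js nm=\frac M2\,\EE\,Y(n)+O(n).
\end{equation}
Define the size of an expression $\sum_n\gamma_n\js nm$ to be $\sum_nn|\gamma_n|$. This is submultiplicative. Each $v_p$ is a polynomial of degree at most $2$ with bounded coefficients, so $P_{j,l}$ has size at most $y_j^{O(1)}$. Therefore $\prod_{j\leq k}Q_j(P_{j,k})$ has size at most
\[
\prod_{j\leq k}y_j^{O(H_j)}=M^{O(\sum_{j\leq k}\lambda_j^{-1/4})}=M^{O(\Lambda_0^{-1/4})},
\]
and $P_{k+1,l}^{2\nu_k}$ has size at most $M^{O(c)}$. We choose $c$ and $\Lambda_0$ so that both sizes are at most $M^{1/8}$. By~\eqref{model}, the sum over $m$ of the first polynomial, or of the product of the two, is $M/2$ times its expectation in the model, up to $O(M^{1/4})$.

\emph{The expectations.} Let $\mathbf P_{j,l}:=\sum_{p\in I_j}g_{p,y_l}(Y(p))$. We have $\sum_{p\in I_j}1/p\ll1$ and $\EE\,e^{aY(p)}\leq e^{a^2/2}$ for real $a$. It follows that
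\[
\EE\exp(a\mathbf P_{j,l})\leq\exp(O(a^2+|a|)),\qquad\EE\exp(\mathbf P_{j,l})\geq\exp(\EE\,\mathbf P_{j,l})\gg1.
\]
Taking $a=\pm\sqrt\nu$ gives $\EE\,\mathbf P_{j,l}^{2\nu}\leq(C_1\nu)^\nu$ for all integers $\nu\geq1$, with a constant $C_1\geq1$. Taking $a=\pm2$ and using~\eqref{q2} gives
\[
\EE\,Q_j(\mathbf P_{j,k})\leq(1+O(e^{-H_j}))\,\EE\exp(\mathbf P_{j,k}).
\]
Also, for $p\leq x$ we have $0\leq w_x(p)\leq1$ and
\[
\EE\exp(g_{p,x}(Y(p)))=1+\frac{u(p)^2w_x(p)^2+v_p(1)+v_p(-1)}{2p}+O(p^{-3/2}).
\]
Since $\sum_{y_k<p\leq M}1/p=\log\lambda_k+O(1)$, we conclude by independence that
\[
\EE\prod_{j\leq k}Q_j(\mathbf P_{j,k})\ll\lambda_k^{O(1)}\mathcal P.
\]

\emph{Conclusion.} We sum~\eqref{major} over $m$. The errors $O(M^{1/4})$ can be absorbed, as $M^{1/4}\ll M\mathcal P$. The term $k=J$ contributes $O(M\mathcal P)$, because $\lambda_J<e\Lambda_0$. For $k<J$, the sum defining $G_k$ has $J-k\leq\lambda_k$ terms, and $\mathbf P_{k+1,l}$ is independent of the $\mathbf P_{j,k}$ with $j\leq k$. The contribution of $k$ is thus
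\[
\ll M\mathcal P\,\lambda_k^{O(1)}e^{B\lambda_k}\Big(\frac{C_1\nu_k}{H_{k+1}^2}\Big)^{\nu_k}\ll M\mathcal P\,e^{O(\lambda_k)}\lambda_k^{-c\lambda_k/4},
\]
since $C_1\nu_k/H_{k+1}^2\leq\lambda_k^{-1/4}$ for $\Lambda_0$ large. The sum of the last expression over $k$ is $O(M\mathcal P)$.
\end{proof}

\end{document}
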